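\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\hw}{\widehat w_2}
\newcommand{\hl}{\widehat\lambda_2}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{The uniform exponent of quadratic approximation beyond Fibonacci type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a transcendental number, not of Fibonacci type, whose uniform exponent of quadratic approximation is $5/2$, and we show that the exponents of numbers not of Fibonacci type are dense in $[2,5/2]$. This answers a question of Roy, who asked whether such an exponent can exceed $1+\sqrt2$. The exponents are read off from the subsystems of an infinite iterated function system. The arithmetic ingredient is a congruence for palindromic products of matrices, which also gives a negative answer to a question of Fischler.
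\end{abstract}

\maketitle

\section{Introduction}

The approximation of a real number and its square has been a testing ground for Diophantine approximation on curves since Davenport and Schmidt \cite{DS} applied it to cubic algebraic integers. It is also closely tied to continued fractions and to combinatorics on words.

Let $\xi$ be a real number which is neither rational nor quadratic. The exponent $\hw(\xi)$ is the supremum of all $w$ such that, for every large $H$, some nonzero integer polynomial $P$ of degree at most $2$ and height at most $H$ satisfies $|P(\xi)|\le H^{-w}$. The exponent $\hl(\xi)$ is the supremum of all $\lambda$ such that, for every large $X$, some $x=(x_0,x_1,x_2)\in\Z^3$ satisfies
$$1\le |x_0|\le X\quad\text{and}\quad L(x):=\max\{|x_0\xi-x_1|,|x_0\xi^2-x_2|\}\le X^{-\lambda}.$$
Jarn\'ik \cite{J} proved that $\hl=1-1/\hw$. With $\gamma=(1+\sqrt5)/2$, the box principle and \cite{DS} then give $2\le\hw(\xi)\le\gamma^2=2.618\dots$. By Schmidt's subspace theorem, $\hw(\xi)>2$ forces $\xi$ to be transcendental.

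Roy \cite{R1} discovered that the value $\gamma^2$ is attained, for instance by continued fractions built on the Fibonacci word. Bugeaud and Laurent \cite{BL} computed $\hw$ for all characteristic Sturmian continued fractions. The second largest value they found is $1+\sqrt2=2.414\dots$, and they asked whether anything lies between it and $\gamma^2$. Roy \cite{R2} then showed that the values of $\hw$ are dense in $[2,\gamma^2]$. His examples again come from a Fibonacci recurrence of matrices, and he called them \emph{numbers of Fibonacci type} (Definition \ref{def:fib}). He therefore recast the question as follows \cite[\S1]{R2}.

\medskip
\emph{Is there a transcendental number $\xi$, not of Fibonacci type, with $\hw(\xi)>1+\sqrt2$?}
\medskip

Later work pointed towards a negative answer. Fischler \cite{F} introduced a variant $\beta_0$ of $1/\hl$ which counts only the very best approximations. He proved that it takes no value strictly between $\gamma$ and $1+1/\sqrt2$, the numbers that correspond to $\gamma^2$ and $1+\sqrt2$. Po\"els \cite{P1,P2} computed $\hw$ on a large class of Sturmian numbers containing the examples above. In that class only the Fibonacci recurrence gives a value above $1+\sqrt2$. He also showed that every $\xi$ with $\hw(\xi)$ close enough to $\gamma^2$ comes from that recurrence. To our knowledge, $1+\sqrt2$ has remained the largest value obtained in any other way. We show that the answer is nevertheless positive.

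\begin{thm}\label{thm:main}
There is a transcendental number $\xi$, not of Fibonacci type, with
$$\hw(\xi)=\tfrac52\quad\text{and}\quad\hl(\xi)=\tfrac35.$$
Moreover, the values of $\hw$ at transcendental numbers not of Fibonacci type are dense in $[2,5/2]$.
\end{thm}

The number is explicit. Put $q_0=1$, $p_0=0$, $a_j=65+\frac43(1-(-2)^j)$ and
$$q_{j+1}=(a_jq_j+2p_j)\,q_j,\qquad p_{j+1}=(a_jq_j+2p_j)\,p_j-1 .$$
Then we may take $\xi=\lim p_j/q_j=-\sum_{j\ge1}1/q_j$.

Fischler also asked whether $\beta_0(\xi)<2$ implies $\hl(\xi)=1/\beta_0(\xi)$; see \cite{F} and the Problem in \cite[\S1]{P2}. Po\"els \cite{P2} proved that the equality holds when $\beta_0(\xi)<\sqrt3$. It fails in general.

\begin{thm}\label{thm:fischler}
There is a real number $\xi$, neither rational nor quadratic, such that
$$\beta_0(\xi)=2-\gamma^{-6}=1.944\dots\quad\text{and}\quad 1/\hl(\xi)\le1+3\gamma^{-3}=1.708\dots.$$
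\end{thm}

Let us outline the method. The covering argument for Theorem \ref{thm:interval} is borrowed from the proof by Chousionis, Leykekhman, Urba\'nski and Wendt \cite{CLUW} that the Apollonian gasket has full dimension spectrum, which builds on \cite{CLU,KZ}. They work with an infinite iterated function system whose letters record how many times one M\"obius map is iterated. They bound its distortion explicitly, and then collect the spectrum from subsystems, as a chain of overlapping intervals.

In our setting the letter $n\ge2$ records the step
$$y\mapsto(yA)^{n-1}y$$
applied to a symmetric integer matrix $y$, where $A$ is an auxiliary symmetric matrix. Palindromic products of this kind are the basis of \cite{R1,BL,F}. For $n=2$ they also resemble the folded continued fractions of \cite{Sh} and the series of \cite{Ho}. Each step yields a quadratic polynomial that is small at the limit point $\xi$, but its coefficients are too large to give more than $\hw(\xi)\ge2$.

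The new ingredient is a choice of the matrices $A$ which forces these coefficients to have a large common factor. If the factor is $\|y\|^m$ before the step, then after it the factor is essentially $\|(yA)^{n-1}y\|^{f_n(m)}$, where
$$f_n(m)=\frac{1-m}{n}.$$
Thus $\hw(\xi)$ is governed by the infinite system $\mathcal F=\{f_n\}_{n\ge2}$ (Theorem \ref{thm:transfer}). The subsystem $\{f_2\}$ has the fixed point $1/3$, and it gives Theorem \ref{thm:main}. The subsystems with four letters give a chain of overlapping intervals, and with it the following complement.

\begin{thm}\label{thm:interval}
Every $w\in(2,13/6]$ equals $\hw(\xi)$ for a number $\xi$ produced by a finite subsystem of $\mathcal F$.
\end{thm}

Theorem \ref{thm:fischler} comes from inserting one step with a similar common factor, at sparse times, into the Fibonacci word.

Section \ref{sec:prelim} fixes notation and gives a necessary condition for a number to be of Fibonacci type. Section \ref{sec:bounds} contains the construction, the congruence and the estimates. Theorems \ref{thm:main} and \ref{thm:interval} are proved in Section \ref{sec:spectrum}, and Theorem \ref{thm:fischler} in Section \ref{sec:fischler}.

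\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the largest absolute value of the entries of a vector or matrix. A point $x\in\Z^3$ is identified with the symmetric matrix $\left(\begin{smallmatrix}x_0&x_1\\x_1&x_2\end{smallmatrix}\right)$. A polynomial $P=b_0+b_1t+b_2t^2$ is identified with $(b_0,b_1,b_2)$, and its \emph{content} is $\gcd(b_0,b_1,b_2)$. Expanding the scalar product gives
\begin{equation}\label{eq:pair}
|\langle P,x\rangle|\le|x_0|\,|P(\xi)|+2\|P\|\,L(x).
\end{equation}

\begin{defn}[{\cite[\S6]{R2}}]\label{def:fib}
The number $\xi$ is \emph{of Fibonacci type} if there are $\theta>1/\gamma$ and an unbounded sequence $(w_i)_{i\ge0}$ of nonsingular $2\times2$ integer matrices such that $w_{i+2}=w_{i+1}w_i$ for all $i$, and $\|(\xi,-1)w_i\|\le\|w_i\|^{-\theta}$ for all large $i$.
\end{defn}

The next statement adapts the arguments of \cite[\S\S3--5]{R2}. We include a proof because Definition \ref{def:fib} makes no assumption of admissibility or growth.

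\begin{prop}\label{prop:fib}
Let $\xi$ be of Fibonacci type, and neither rational nor quadratic. Then there are $c>0$ and points $x^{(i)}\in\Z^3$ such that $\log\|x^{(i)}\|\sim c\gamma^i$, and $L(x^{(i)})\le\|x^{(i)}\|^{-1/\gamma}$ for all large $i$.
\end{prop}

\begin{proof}
Put $u=(\xi,-1)$ and $v=(1,\xi)^T$. Three linear equations in four unknowns have a nonzero solution, so there is an integer matrix $M\ne0$ such that $w_0M$, $w_1M^T$ and $w_2M$ are symmetric. Let $M_i=M$ for even $i$, let $M_i=M^T$ for odd $i$, and put $x^{(i)}=w_iM_i$. If $x^{(i+1)}$ is symmetric, then
$$x^{(i+3)}=w_{i+1}w_i\,(x^{(i+1)})^T=w_{i+1}\,x^{(i)}\,w_{i+1}^T.$$
Hence every $x^{(i)}$ is symmetric, and
\begin{equation}\label{eq:fibL}
L(x^{(i)})\ll\|ux^{(i)}\|\ll\|w_i\|^{-\theta}.
\end{equation}

Suppose that $M$ has rank one. Then each $x^{(i)}$ is a nonzero integer multiple of one of two fixed matrices, so $\|ux^{(i)}\|$ is bounded away from zero. This contradicts \eqref{eq:fibL}, because $(w_i)$ is unbounded. Suppose next that $M$ is skew-symmetric. Then every $w_i$ has trace zero, so $w_i$ and $w_{i+1}$ anticommute and $w_{i+3}=\det(w_{i+1})\,w_i$. Now $\|uw_i\|$ is bounded away from zero, which is again impossible.

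Thus $M$ is invertible and not skew-symmetric. In particular $\|x^{(i)}\|\asymp\|w_i\|$, and $v^TM_i^{-1}v\neq0$ since $\xi$ is neither rational nor quadratic. By \eqref{eq:fibL} we have $w_i=x^{(i)}_0vv^TM_i^{-1}+O(1)$. Therefore there is $R$ such that, for large $i$,
$$\|w_{i-1}\|,\|w_i\|\ge R\quad\Longrightarrow\quad\|w_{i+1}\|\asymp\|w_i\|\,\|w_{i-1}\|\ \text{ and }\ \|w_{i+1}\|\ge2\|w_i\|.$$
From $w_i=w_{i+1}w_{i-1}^{-1}$ we get $\|w_i\|\le2\|w_{i+1}\|\,\|w_{i-1}\|$. So a term of norm at least $2R^2$ has a neighbour of norm at least $R$, and the implication applies from some index onwards. Hence $\log\|w_i\|$ tends to infinity and satisfies the Fibonacci recurrence up to a bounded error. It follows that $\log\|w_i\|=c\gamma^i+O(1)$ with $c>0$. The proposition now follows from \eqref{eq:fibL}, since $\theta>1/\gamma$.
\end{proof}

We next recall Fischler's exponent. For $0<\varepsilon<1$, let $\beta_\varepsilon(\xi)$ be the infimum of all $\beta>0$ such that, for every large $X$, some $x\in\Z^3$ satisfies $1\le|x_0|\le X$ and $L(x)\le\min\{X^{-1/\beta},|x_0|^{\varepsilon-1}\}$. Then $\beta_0(\xi)=\lim_{\varepsilon\to0}\beta_\varepsilon(\xi)$. We need the following special case of \cite[Theorem 4.1(b)]{F}.

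\begin{thm}[Fischler]\label{thm:F}
Let $\xi$ be neither rational nor quadratic. Let $(y_j)$ be a sequence of primitive points of $\Z^3$ with positive increasing first coordinates, any three consecutive terms of which are linearly independent. If $L(y_j)=\|y_j\|^{-1+o(1)}$ and
$$\beta:=\limsup_{j\to\infty}\frac{\log\|y_{j+1}\|}{\log\|y_j\|}<2,$$
then $\beta_0(\xi)=\beta$.
\end{thm}

Finally, let $\bn=(n_j)_{j\ge0}$ be a bounded sequence of integers $n_j\ge2$. Choose $m_0\in[0,1]$, let $m_{j+1}=f_{n_j}(m_j)$, and put
\begin{equation}\label{eq:mu}
\mu(\bn)=\liminf_{j\to\infty}m_j\in(0,1/2].
\end{equation}
Each $f_n$ contracts $[0,1]$ by a factor of at least $2$. Hence $\mu(\bn)$ does not depend on $m_0$, and it is unchanged if the recurrence only holds up to $o(1)$.

\section{Effective bounds for the palindromic recurrence}\label{sec:bounds}

Fix a bounded sequence $\bn$ as above, an integer $D=2^e$ with $e\ge0$, and an odd integer $N\ge64D^2$. Put $\nu_0=1$, $\nu_j=n_0\cdots n_{j-1}$ and $D_j=D^{\nu_j}$. Define
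\begin{equation}\label{eq:a}
a_{-1}=N+2,\qquad a_0=N,\qquad a_{j+1}=n_ja_{j-1}-(n_j-1)a_j .
\end{equation}
Since $a_{j+1}-a_j=-n_j(a_j-a_{j-1})$, all the $a_j$ are odd, and for $j\ge0$
\begin{equation}\label{eq:abound}
|a_j-a_{j-1}|=2\nu_j,\qquad|a_j-N|\le4\nu_j .
\end{equation}
We consider the symmetric integer matrices
$$A_j=\begin{pmatrix}a_j&1\\1&0\end{pmatrix},\qquad y_0=\begin{pmatrix}1&0\\0&-D\end{pmatrix},\qquad y_{j+1}=(y_jA_j)^{n_j-1}y_j ,$$
and we write $y_j=(q_j,p_j,r_j)$. Taking determinants gives
\begin{equation}\label{eq:det}
p_j^2-q_jr_j=D_j .
\end{equation}

The matrix $y_jA_j$ has determinant $D_j$ and trace $T_j=a_jq_j+2p_j$. Let
$$\phi_{j,0}=0,\qquad\phi_{j,1}=1,\qquad\phi_{j,k+1}=T_j\phi_{j,k}-D_j\phi_{j,k-1},$$
and put $u_j=\phi_{j,n_j}$ and $v_j=\phi_{j,n_j-1}$. By the Cayley--Hamilton theorem,
$$y_{j+1}=(y_jA_j)^{n_j}A_j^{-1}=u_jy_j-D_jv_jA_j^{-1}.$$
In coordinates,
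\begin{equation}\label{eq:rec}
q_{j+1}=u_jq_j,\qquad p_{j+1}=u_jp_j-D_jv_j,\qquad r_{j+1}=u_jr_j+a_jD_jv_j .
\end{equation}
We write $X_j=|q_j|$ and $\xi_j=p_j/q_j$.

\begin{prop}\label{prop:growth}
All the $q_j$ are nonzero, and $\xi_j$ converges to a number $\xi=\xi(\bn,N,D)$. There is $\kappa>0$ such that
$$\log X_j\sim\kappa\nu_j,\qquad\kappa=\log N+O(1),$$
with an absolute implied constant. If we put $\delta=(\log D)/\kappa$, then $0\le\delta\le1$ and
\begin{equation}\label{eq:approx}
\|y_j\|\asymp X_j,\qquad|\xi-\xi_j|=X_j^{\delta-2+o(1)},\qquad L(y_j)=X_j^{\delta-1+o(1)} .
\end{equation}
\end{prop}

\begin{proof}
We first show by induction that
\begin{equation}\label{eq:ind}
q_j\ne0,\qquad|\xi_j|\le\tfrac14,\qquad|T_j|\ge16D_j .
\end{equation}
This is clear for $j=0$, where $T_0=N$. Assume that it holds up to $j$. Since $|a_j|\ge1$, we have
\begin{equation}\label{eq:T}
\tfrac12|a_j|X_j\le|T_j|\le\tfrac32|a_j|X_j,\qquad\tfrac12|T_j|\le\Bigl|\frac{\phi_{j,k+1}}{\phi_{j,k}}\Bigr|\le2|T_j|\quad(k\ge1),
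\end{equation}
where the second pair of inequalities follows by induction on $k$.

Let $E_j=X_j/D_j$. By \eqref{eq:rec} and \eqref{eq:T},
$$E_{j+1}\ge E_j\Bigl(\frac{|T_j|}{2D_j}\Bigr)^{n_j-1}\ge8E_j,\qquad\text{and}\qquad E_1\ge\frac{N}{2D^2}\ge32 .$$
Thus $E_i\ge4\cdot8^i$ for $1\le i\le j+1$. Moreover
\begin{equation}\label{eq:step}
|\xi_{j+1}-\xi_j|=\frac{D_j}{X_j}\Bigl|\frac{v_j}{u_j}\Bigr|\le\frac{2D_j}{|T_j|X_j}\le\frac{8^{-j}}{32}.
\end{equation}
For the last inequality we use $N\ge64D$ if $j=0$, and $X_j\ge E_j$ if $j\ge1$. Hence $|\xi_{j+1}|\le1/4$, and then $|T_{j+1}|\ge X_{j+1}/2\ge16D_{j+1}$. This proves \eqref{eq:ind}, and \eqref{eq:step} shows that $\xi_j$ converges.

By \eqref{eq:T} there are numbers $\eta_j$ with $|\eta_j|\le\log4$ such that
$$\log X_{j+1}=n_j\log X_j+(n_j-1)(\log|a_j|+\eta_j).$$
Therefore
$$\frac{\log X_j}{\nu_j}\longrightarrow\kappa:=\sum_{i\ge0}\Bigl(\frac1{\nu_i}-\frac1{\nu_{i+1}}\Bigr)(\log|a_i|+\eta_i).$$
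The weights in this series add up to $1$. Since $|a_i|\le5N\nu_i$ and $\nu_i\ge2^i$, the series converges and $\kappa\le\log N+O(1)$. If $\nu_i\le N/8$ then $|a_i|\ge N/2$, and the other indices have total weight at most $8/N$. Hence
$$\kappa\ge(1-8/N)\log(N/2)-\log4>0,$$
which also gives $\kappa\ge\log N-O(1)$.

We now have
\begin{equation}\label{eq:small}
X_{j+1}=X_j^{n_j+o(1)},\qquad D_j=X_j^{\delta+o(1)},\qquad\nu_j=X_j^{o(1)},\qquad|a_j|=X_j^{o(1)},
\end{equation}
and $\delta\le1$ because $D_j\le X_j$ for $j\ge1$. The equality in \eqref{eq:step}, together with \eqref{eq:T}, shows that $|\xi_{j+1}-\xi_j|=X_j^{\delta-2+o(1)}$. This term dominates the sum of all later ones, which gives the estimate for $|\xi-\xi_j|$. The other two estimates in \eqref{eq:approx} follow from $r_j/q_j=\xi_j^2-D_j/q_j^2$.
\end{proof}

By \eqref{eq:rec}, $q_j$ is the product $u_0\cdots u_{j-1}$. We split this product according to the parity of the indices:
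$$G_{-1}=G_0=1,\qquad G_{j+1}=u_jG_{j-1},\qquad\text{so that}\qquad q_j=G_{j-1}G_j .$$
The next proposition is the reason for the choice \eqref{eq:a}.

\begin{prop}\label{prop:cong}
For every $j\ge0$ we have $\gcd(p_j,q_j)=1$ and
\begin{equation}\label{eq:cong}
G_{j-1}\mid r_j+a_jp_j,\qquad G_j\mid r_j+a_{j-1}p_j .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:det}, a common prime factor of $p_j$ and $q_j$ divides $D$. If $D=1$ there is none. If $D$ is even and $q_j$ is odd, then $T_j$, $u_j$ and $q_{j+1}$ are odd. So all the $q_j$ are odd in that case, and again there is none.

The relations \eqref{eq:cong} are trivial for $j=0$. Assume that they hold for $j$, and write $n=n_j$. By \eqref{eq:rec},
\begin{equation}\label{eq:line}
r_{j+1}+a_jp_{j+1}=u_j(r_j+a_jp_j).
\end{equation}
The right side is divisible by $u_jG_{j-1}=G_{j+1}$. This is the second relation for $j+1$.

For the first relation we work modulo $G_j$. We have $q_j\equiv0$, so $T_j\equiv2p_j$, and $D_j\equiv p_j^2$ by \eqref{eq:det}. Hence $\phi_{j,k}\equiv kp_j^{k-1}$ for all $k\ge1$. We also have $r_j\equiv-a_{j-1}p_j$. Substituting in \eqref{eq:rec} and using \eqref{eq:a}, we obtain
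$$p_{j+1}\equiv np_j^n-(n-1)p_j^n=p_j^n,\qquad r_{j+1}\equiv-\bigl(na_{j-1}-(n-1)a_j\bigr)p_j^n=-a_{j+1}p_j^n .$$
Thus $G_j$ divides $r_{j+1}+a_{j+1}p_{j+1}$.
\end{proof}

By \eqref{eq:cong} and \eqref{eq:line}, we can define integers $c_j$ and integer polynomials $Q_j$ by
\begin{equation}\label{eq:Q}
c_j=\frac{r_j+a_jp_j}{G_{j-1}}=\frac{r_{j+1}+a_jp_{j+1}}{G_{j+1}},\qquad Q_j(t)=G_j(t^2+a_jt)-c_j .
\end{equation}
For $j\ge1$ put $\mu_j=\log|G_{j-1}|/\log X_j$, so that $|G_{j-1}|=X_j^{\mu_j}$ and $|G_j|=X_j^{1-\mu_j}$.

\begin{prop}\label{prop:poly}
The following statements hold.
\begin{enumerate}
\item $\mu_{j+1}=f_{n_j}(\mu_j)+o(1)$. In particular $\liminf\mu_j=\mu(\bn)$.
\item $Q_{j-1}$ and $Q_j$ are linearly independent and orthogonal to $y_j$.
\item $\|Q_{j-1}\|=X_j^{\mu_j+o(1)}$ and $\|Q_j\|=X_j^{1-\mu_j+o(1)}$.
\item $|Q_{j-1}(\xi)|=X_j^{\mu_j+\delta-2+o(1)}$.
\item The content of $Q_{j-1}$ is at most $2\nu_j=X_j^{o(1)}$.
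\end{enumerate}
\end{prop}

\begin{proof}
We have $\mu_{j+1}=(1-\mu_j)\log X_j/\log X_{j+1}$, so (1) follows from \eqref{eq:small}. By \eqref{eq:Q}, for $i=j-1$ and $i=j$,
\begin{equation}\label{eq:monic}
\frac{Q_i(t)}{G_i}=\Bigl(t^2-\frac{r_j}{q_j}\Bigr)+a_i\Bigl(t-\frac{p_j}{q_j}\Bigr).
\end{equation}
Since $a_{j-1}\ne a_j$, this gives (2). Together with \eqref{eq:approx} and \eqref{eq:small}, it also gives (3) and the bound $|Q_{j-1}(\xi)/G_{j-1}|\le X_j^{\delta-2+o(1)}$.

For the reverse bound we subtract the two cases of \eqref{eq:monic}:
$$\frac{Q_{j-1}(\xi)}{G_{j-1}}=(a_{j-1}-a_j)(\xi-\xi_j)+\frac{Q_j(\xi)}{G_j}.$$
The first term on the right has size $X_j^{\delta-2+o(1)}$. The second has size at most $X_{j+1}^{\delta-2+o(1)}$, and is negligible. This proves (4).

The content of $Q_{j-1}$ is $\gcd(G_{j-1},c_{j-1})$. It divides $q_j$, so it is prime to $p_j$. By \eqref{eq:Q} it also divides
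$$G_{j-1}c_j-G_jc_{j-1}=(a_j-a_{j-1})p_j .$$
Now (5) follows from \eqref{eq:abound}.
\end{proof}

\section{The uniform exponents of the subsystems}\label{sec:spectrum}

We can now pass from the orbits of $\mathcal F$ to Diophantine exponents.

\begin{thm}\label{thm:transfer}
Let $\xi=\xi(\bn,N,D)$ and $\mu=\mu(\bn)$. If $\delta<\mu$, then $\xi$ is transcendental and
$$\hw(\xi)=1+\frac{1-\delta}{1-\mu}.$$
\end{thm}

\begin{proof}
Fix a small $\varepsilon>0$, and let $j$ run through a sequence along which $\mu_j\to\mu$. We claim that, for large $j$, no nonzero integer polynomial $P$ of degree at most $2$ satisfies
\begin{equation}\label{eq:none}
\|P\|\le X_j^{1-\mu-\varepsilon}\quad\text{and}\quad|P(\xi)|\le X_j^{\mu+\delta-2-\varepsilon}.
\end{equation}
Suppose that $P$ does. Since $\delta<\mu\le1/2$, the estimates \eqref{eq:pair} and \eqref{eq:approx} give
$$|\langle P,y_j\rangle|\le X_j^{\mu+\delta-1-\varepsilon}+X_j^{\delta-\mu-\varepsilon+o(1)}<1 .$$
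So $P$ is orthogonal to $y_j$, as is $Q_{j-1}$. The point $y_j$ is primitive by Proposition \ref{prop:cong}, so the cross product $P\wedge Q_{j-1}$ is an integer multiple of $y_j$. On the other hand,
$$\|P\wedge Q_{j-1}\|\le2\|P\|\,\|Q_{j-1}\|\le X_j^{1-\varepsilon+o(1)}<\|y_j\| .$$
Hence $P$ is a rational multiple of $Q_{j-1}$. Parts (4) and (5) of Proposition \ref{prop:poly} then give $|P(\xi)|\ge X_j^{\mu+\delta-2-o(1)}$, which contradicts \eqref{eq:none}. This proves the claim.

The claim shows that $\xi$ is neither rational nor quadratic. Letting $\varepsilon\to0$, it also shows that
$$\hw(\xi)\le\frac{2-\delta-\mu}{1-\mu}=1+\frac{1-\delta}{1-\mu}.$$

For the lower bound, note that $\|Q_j\|\to\infty$. Given a large $H$, choose $j$ with $\|Q_{j-1}\|\le H<\|Q_j\|$. Then $H\le X_j^{1-\mu_j+o(1)}$ and $|Q_{j-1}(\xi)|\le X_j^{\mu_j+\delta-2+o(1)}$. Therefore
$$\hw(\xi)\ge\liminf_{j\to\infty}\Bigl(1+\frac{1-\delta}{1-\mu_j}\Bigr)=1+\frac{1-\delta}{1-\mu}.$$
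This value exceeds $2$, so $\xi$ is transcendental.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the subsystem $\{f_2\}$, that is, $n_j=2$ for all $j$. Then $\mu_j\to1/3$ and $\log X_j\sim\kappa2^j$.

\textbf{Step 1: the exponents.} Whenever $\delta<1/3$, Theorem \ref{thm:transfer} shows that $\xi$ is transcendental and
$$\hw(\xi)=\tfrac52-\tfrac32\delta .$$
For $D=1$ we have $\delta=0$. Hence $\hw(\xi)=5/2$, and $\hl(\xi)=3/5$ by Jarn\'ik's identity. The choice $N=65$ gives the number displayed in the introduction.

Given $\delta_0\in(0,1/3)$, let $N$ be the least odd integer above $D^{1/\delta_0}$. For large $D$ we have $N\ge64D^2$, and
$$\delta=\frac{\log D}{\log N+O(1)}\longrightarrow\delta_0\qquad(D\to\infty).$$
So the values obtained are dense in $[2,5/2]$. It remains to show that $\xi$ is not of Fibonacci type when $\delta<1/3$.

\textbf{Step 2: scales without good approximations.} We claim that, for large $j$, no $x\in\Z^3$ satisfies
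\begin{equation}\label{eq:window}
X_j^{5/4}\le\|x\|\le X_j^{4/3}\quad\text{and}\quad L(x)\le\|x\|^{-1/\gamma}.
\end{equation}
Such a point would have $L(x)\le X_j^{-0.77}$. By \eqref{eq:pair} and Proposition \ref{prop:poly},
\begin{align*}
|\langle Q_{j-1},x\rangle|&\le X_j^{4/3+(\delta-5/3)+o(1)}+X_j^{1/3-0.77+o(1)},\\
|\langle Q_j,x\rangle|&\le X_j^{4/3+2(\delta-5/3)+o(1)}+X_j^{2/3-0.77+o(1)}.
\end{align*}
Both bounds tend to zero, since $\delta<1/3$. Thus $x$ is orthogonal to $Q_{j-1}$ and $Q_j$, so $x=ky_j$ with $|k|\gg X_j^{1/4}$. But then \eqref{eq:approx} gives $L(x)\ge X_j^{-3/4-o(1)}$, a contradiction.

\textbf{Step 3: conclusion.} Suppose that $\xi$ is of Fibonacci type, and take $c$ and $x^{(i)}$ from Proposition \ref{prop:fib}. The number $\log\gamma/\log2$ is irrational. Hence there are pairs $(i,j)$, with both indices tending to infinity, along which
$$\frac{c\gamma^i}{\kappa2^j}\longrightarrow1.3\in\Bigl(\frac54,\frac43\Bigr).$$
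For all but finitely many of these pairs, $x^{(i)}$ satisfies \eqref{eq:window}. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
We take $D=1$ and $N=65$, so that $\delta=0$ and $\hw(\xi)=2+\mu/(1-\mu)$. We must show that every $\mu\in(0,1/7]$ equals $\mu(\bn)$ for some bounded sequence $\bn$.

Let $I=[1/7,3/7]$. Then
$$f_n(I)=\Bigl[\frac4{7n},\frac6{7n}\Bigr].$$
For every $n\ge2$ the interval $f_{n+1}(I)$ meets $f_n(I)$. Therefore
\begin{equation}\label{eq:cover}
f_2(I)\cup f_3(I)\cup f_4(I)=I,\qquad\bigcup_{n\ge6}f_n(I)=(0,1/7].
\end{equation}
Write $\mu=f_n(s)$ with $n\ge6$ and $s\in I$. By the first identity in \eqref{eq:cover}, we can choose $e_1,e_2,\ldots\in\{2,3,4\}$ so that $s\in f_{e_1}\circ\dots\circ f_{e_k}(I)$ for every $k$. Let $\bn$ be the concatenation of the blocks
$$(e_k,e_{k-1},\dots,e_1,n,3),\qquad k=1,2,\dots.$$
This insertion of ever longer blocks is the usual device behind Hall's ray \cite{Ha}.

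Suppose that the orbit $(m_j)$ enters the $k$-th block at a point of $I$. It stays in $I$ while the letters $e_k,\dots,e_1$ are applied, and arrives within $2^{-k}$ of $s$. The letter $n$ sends it to a point of $[0,1/7]$ within $2^{-k}$ of $\mu$. The letter $3$ then sends it into $[2/7,1/3]\subset I$, ready for the next block. So if $m_0\in I$, the orbit consists of points of $I$ and of a subsequence converging to $\mu$. Since $\mu\le\min I$, we get $\mu(\bn)=\mu$.
\end{proof}

Table \ref{tab:main} lists the subsystems that we have used.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
letters & $D$ & $\mu(\bn)$ & values of $\hw$\\
\hline
$\{2\}$ & $1$ & $1/3$ & $5/2$\\
$\{2\}$ & $2^e$ & $1/3$ & dense in $[2,5/2]$\\
$\{2,3,4,6\}$ & $1$ & $[2/21,\,1/7]$ & $[2+2/19,\,2+1/6]$\\
$\{2,3,4,7\}$ & $1$ & $[4/49,\,6/49]$ & $[2+4/45,\,2+6/43]$\\
$\{2,3,4,n\}$, $n\ge8$ & $1$ & $f_n(I)$ & $[2+4/(7n-4),\,2+6/(7n-6)]$\\
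\hline
\end{tabular}
\medskip
\caption{Subsystems of $\mathcal F$ and exponents that they produce.}
\label{tab:main}
\end{table}

\section{Fischler's exponent}\label{sec:fischler}

The notation of Section \ref{sec:bounds} is not used in this section.

\begin{proof}[Proof of Theorem \ref{thm:fischler}]
Let $S=\{2^k:k\ge4\}$. For $j\ge2$ put $\psi(j)=j-6$ if $j\in S$, and $\psi(j)=j-2$ otherwise. Define words on the alphabet $\{1,2\}$ by letting $\pi_0$ be empty, $\pi_1=1$, $\pi_2=121$ and
$$\pi_{j+1}=\pi_j\,(\pi_{\psi(j)}^{-1}\pi_j).$$
The word in brackets is $\pi_j$ with its prefix $\pi_{\psi(j)}$ removed. By induction, each $\pi_j$ is a palindrome and a prefix of $\pi_{j+1}$. Let $\xi\in(0,1)$ be the number whose partial quotients are the letters of the limit word.

Let $y_j$ be the product of the matrices $\left(\begin{smallmatrix}b&1\\1&0\end{smallmatrix}\right)$ over the letters $b$ of $\pi_j$. It is symmetric and has determinant $\pm1$. Its columns give two consecutive convergents of $\xi$, so
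$$L(y_j)\asymp\|y_j\|^{-1}.$$
For any product of these matrices, the norm is the top left entry. So the norm is comparable to the trace, and it is multiplicative up to a factor of $2$.

The matrix $W_j=y_jy_{\psi(j)}^{-1}$ is such a product. Put $t_j=\tr W_j>0$ and $\ell_j=\log\|y_j\|$. By the Cayley--Hamilton theorem,
\begin{equation}\label{eq:CH}
y_{j+1}=y_j\,y_{\psi(j)}^{-1}\,y_j=W_j^2\,y_{\psi(j)}=t_jy_j\pm y_{\psi(j)},
\end{equation}
and we have
\begin{equation}\label{eq:ell}
\ell_{j+1}-\ell_j=\ell_j-\ell_{\psi(j)}+O(1)=\log t_j+O(1).
\end{equation}

\textbf{Step 1: growth.} The differences $\ell_{j+1}-\ell_j$ tend to infinity. For $j\notin S$ they satisfy the Fibonacci recurrence up to a bounded error. The gaps of $S$ tend to infinity, so for each fixed $i\ge0$
\begin{equation}\label{eq:ratio}
\ell_{j-i}/\ell_j\longrightarrow\gamma^{-i}\qquad(j\to\infty,\ j\in S).
\end{equation}
Let $\rho_j=\ell_{j+1}/\ell_j$. Along $S$ we have $\rho_{j-1}\to\gamma$ and $\rho_j\to2-\gamma^{-6}$. For $j\notin S$, \eqref{eq:ell} gives
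$$\rho_j=2-\frac1{\rho_{j-1}\rho_{j-2}}+o(1).$$
Hence, along $S$, we have $\rho_{j+1}\to1.682\dots$ and $\rho_{j+2}\to1.694\dots$. Since $2-1.7^{-2}<1.66$, it follows by induction that
\begin{equation}\label{eq:17}
\rho_j\le1.7\quad\text{for all large }j\notin S.
\end{equation}
In particular $\limsup\rho_j=2-\gamma^{-6}$.

\textbf{Step 2: the value of $\beta_0$.} Let $\Delta_j=\det(y_{j-1},y_j,y_{j+1})$. From $y_0=(1,0,1)$, $y_1=(1,1,0)$ and $y_2=(4,3,2)$ we get $\Delta_1=1$. For $j\ge2$, \eqref{eq:CH} gives $\Delta_j=\pm\det(y_{\psi(j)},y_{j-1},y_j)$. If $j\notin S$, this is $\pm\Delta_{j-1}$. If $j\in S$, we apply \eqref{eq:CH} at the indices $j-1$, $j-4$ and $j-2$ in turn:
$$\Delta_j=\pm\det(y_{j-6},y_{j-1},y_{j-3})=\pm t_{j-4}\det(y_{j-4},y_{j-1},y_{j-3})=\pm t_{j-4}t_{j-2}\Delta_{j-3}.$$
So $\Delta_j\ne0$ for all $j$. By \eqref{eq:pair}, an integer polynomial of degree at most $2$ that vanishes at $\xi$ is orthogonal to $y_j$ for all large $j$, and is therefore zero. Thus $\xi$ is neither rational nor quadratic. Theorem \ref{thm:F} now gives $\beta_0(\xi)=2-\gamma^{-6}$.

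\textbf{Step 3: the common factor.} Let $j\in S$, and work modulo $t_{j-2}$. By \eqref{eq:CH} at the index $j-2$, we have $y_{j-1}\equiv\pm y_{j-4}$. Using \eqref{eq:CH} at the indices $j-1$ and $j-4$, we get
$$y_j=y_{j-1}\,y_{j-3}^{-1}\,y_{j-1}\equiv y_{j-4}\,y_{j-3}^{-1}\,y_{j-4}=y_{j-6}.$$
Therefore $y_{j+1}=y_j\,y_{j-6}^{-1}\,y_j\equiv y_j$, and
$$z_j=(y_{j+1}-y_j)/t_{j-2}$$
is an integer point with positive first coordinate. By \eqref{eq:ell} and \eqref{eq:ratio}, $\log t_{j-2}=(\gamma^{-3}+o(1))\ell_j$. Since $1-\gamma^{-6}=4\gamma^{-3}$, it follows that
$$\log\|z_j\|\le(1+3\gamma^{-3}+o(1))\,\ell_j,\qquad\log L(z_j)\le-(1+\gamma^{-3}+o(1))\,\ell_j .$$

\textbf{Step 4: the bound for $\hl$.} Put $\lambda=1/(1+3\gamma^{-3})=0.585\dots$, and let $\|y_j\|\le X<\|y_{j+1}\|$ with $j$ large. If $j\notin S$, then $L(y_j)\le X^{-\lambda+o(1)}$ by \eqref{eq:17}. If $j\in S$ and $X<\|z_j\|$, the same bound follows from Step 3. If $j\in S$ and $X\ge\|z_j\|$, then $L(z_j)\le X^{-\lambda}$, because
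$$\frac{1+\gamma^{-3}}{2-\gamma^{-6}}=0.635\ldots>\lambda .$$
Hence $\hl(\xi)\ge\lambda$.
\end{proof}

\begin{remark}
We have not determined the whole set of values of $\hw$. The numbers with $\hw>1+\sqrt2$ constructed here form a countable set, and we do not know whether there are uncountably many such numbers. We also do not know whether $5/2$ is the largest exponent outside Fibonacci type. It would be natural to ask whether the constant in Po\"els's theorem on exponents near $\gamma^2$ can be lowered to $5/2$.
\end{remark}

\end{document}
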